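# A short proof that GDL decoding of space-time block codes is cheaper than conditional ML decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan and Rajan showed that maximum-likelihood (ML) decoding of a space-time block code by the generalized distributive law (GDL) never has larger complexity order than conditional ML (CML) decoding. They also showed that it uses strictly fewer operations when the encoding groups have equal dimensions and equal alphabet sizes. We prove both statements with one explicit junction tree and one inequality per encoding group. The comparison is exact, holds for every constellation size, and does not need equal alphabets.

## 1. Previous work and what is new

The main result of Natarajan and Rajan [1], which builds on [2], has two parts. Numbering and comparisons refer to the arXiv version of [1].

- **Theorem 2 of [1].** For every space-time block code (STBC), the least order of a GDL decoder is at most the least order of a CML decoder.
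- **Theorem 3 of [1].** If all encoding groups have the same number of real symbols and the same alphabet size, then the least operation count of a GDL decoder is strictly less than that of a CML decoder.

The only proof of the full result that I know is in Appendices B–D of [1]. It divides codes into three classes and counts operations separately for one class. For another class it runs two inductions, each with its own base case and tree construction. The second induction splits into further cases, one of which is left to a direct calculation. Counts are compared through their leading terms, so, as written, the argument gives the strict inequality for sufficiently large constellations.

The order statement alone is a weighted form of a standard fact: the root-to-leaf paths of an elimination forest form a tree decomposition [4]. Such forests are also called pseudo trees [5]. Mateescu and Dechter [6] use them to compare conditioning with variable elimination. They compare the search spaces explored and disregard constant factors in the arithmetic, so their results do not give Theorem 3.

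**What is new** is a single short proof of both theorems, in the cost model of [1]. We write down the junction tree directly and show that each encoding group costs less in it than CML spends on that group. There is no classification of codes, no induction over optimal subdecoders, and no asymptotic estimate.

The proof borrows elimination forests from [4, 5], and the idea of adding tables two at a time on growing domains from Shenoy's binary join trees [7]. From [1] it borrows traceback, the placing of conditioned variables in the bags, and the two-stage evaluation of cross terms. It uses no theorem from these papers.

## 2. Definitions and statement

### The decoding problem

The real information symbols $s_i$ of an STBC are partitioned into $N$ independently encoded groups. Group $v$ is a vector $x_v$ of $t_v$ symbols, taking $Q_v\ge2$ values. (A group with one value is a constant.) For a set $I$ of groups, put
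$$t_I=\sum_{v\in I}t_v,\qquad Q_I=\prod_{v\in I}Q_v .$$

Up to an additive constant, the ML metric $\|\mathbf Y-\mathbf H\sum_i s_i\mathbf A_i\|^2$ is a real quadratic polynomial
$$\beta=\sum_i\xi_is_i+\sum_{i\le j}\xi_{ij}s_is_j
=\sum_v\alpha_v(x_v)+\sum_{\{u,v\}}\alpha_{uv}(x_u,x_v).$$
Here $\alpha_v$ collects the terms within group $v$, and $\alpha_{uv}$ the terms between distinct groups $u$ and $v$. We put $\xi_{ji}=\xi_{ij}$. Two groups *interfere* unless $\alpha_{uv}$ vanishes for every channel.

As in [1], the coefficients are given, and *cost* is the number of additions, multiplications and comparisons.

### CML decoders

A CML decoder partitions the groups into one or more mutually non-interfering sets. It makes the following recursive call on each set $S$.

> The call specifies a nonempty block $B\subseteq S$ and a partition of $S\setminus B$ into $g\ge0$ mutually non-interfering sets $S_1,\dots,S_g$. For each value of $x_B$, it evaluates the terms inside $B$, updates the remaining linear coefficients, recursively minimizes over each $S_j$, and adds the results. It returns the best total.

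Brute force is the case $g=0$. The order of the call is $Q_B$ times the largest order of a subcall, or just $Q_B$ if $g=0$. Its cost $c(S)$ satisfies
$$c(S)+1=Q_B\Big(F(t_B)+U+\sum_{j=1}^g\big(c(S_j)+1\big)\Big),\tag{1}$$
where $U$ is the cost of the update in this call and
$$F(m)=3\binom m2+5m=\frac{3m^2+7m}{2}.$$
Over the top-level calls, costs add and orders take their maximum.

Equation (1) contains all three CML counts used in the proof in [1], where every $t_v=t$:

- equation (10) there has $U=g=0$;
- equation (15) there has $U=2|S|t$;
- the three-group count in Appendix D has $U=4t^2$ and $g=2$.

We assume only that $U\ge g$, which holds in all three.

### GDL decoders

A *junction tree* [3] is a tree of sets of groups, called bags, in which the bags containing any given group form a subtree. Each bag carries a *kernel*, a function of some or all of its variables, and the kernels sum to $\beta$. As in [1], non-interfering parts may use separate trees.

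The decoder first tabulates the kernels and then passes messages towards a root. Each bag adds its incoming messages to its kernel and stores the resulting table. It then minimizes over the variables absent from the next bag and sends the result there.

A message from $I$ to $J$ takes $Q_I-Q_{I\cap J}$ comparisons to form and $Q_J$ additions to absorb. This is equation (3) of [1]. In particular,
$$\text{an edge between nested bags }I,J\text{ costs }\max(Q_I,Q_J).\tag{2}$$

Finally, *traceback* works outwards from the root, choosing the still unfixed variables of each bag to minimize its stored table. The cost of the decoder includes tabulation, messages and traceback. Its order is the largest $Q_I$ over all bags.

### The theorem

**Theorem.** *For every CML decoder of an STBC with $N$ encoding groups, there is a GDL decoder that returns an ML solution and has the following properties.*

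*(a) It has the same order as the CML decoder.*

*(b) If all groups have the same number $t$ of real symbols, it uses at least $N$ fewer operations.*

Applying (a) to a CML decoder of least order gives Theorem 2 of [1]. Applying (b) to one of least cost gives Theorem 3 of [1].

## 3. Proof

### Step 1. Read the CML recursion as a forest

In each call, arrange $B$ as a path and hang the trees of $S_1,\dots,S_g$ below its last vertex $\ell(B)$. This gives a rooted forest on the groups. Write $u\prec v$ if $u$ is a proper ancestor of $v$, and put
$$R_v=\prod_{u\prec v}Q_u,\qquad P_v=Q_vR_v .$$
Two incomparable groups were put in different parts at some stage, so they do not interfere. Hence
$$\beta=\sum_v\Big(\alpha_v+\sum_{u\prec v}\alpha_{uv}\Big).\tag{3}$$

The loop of the call with block $B$ runs $P_{\ell(B)}$ times in all. So the CML order is $\max_vP_v$. If the forest has $r$ roots, expanding (1) shows that the total CML cost $C$ satisfies
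$$C+r=\sum_{\text{calls}}P_{\ell(B)}\big(F(t_B)+U\big).\tag{4}$$

### Step 2. Write down the junction tree

For each group $v$, with proper ancestors $u_1\prec\dots\prec u_k$, form the path of bags
$$\{v\}\to\{u_1,v\}\to\{u_1,u_2,v\}\to\cdots\to\{u_1,\dots,u_k,v\}=:L_v ,$$
with respective kernels $\alpha_v,\alpha_{u_1v},\alpha_{u_2v},\dots,\alpha_{u_kv}$. If $k\ge1$, add the edge $L_v\to L_{u_k}$. Messages follow the arrows.

The kernels sum to $\beta$ by (3). A group $u$ occurs exactly on its own path and on a final segment of the path of each proper descendant. These segments are connected through their last bags. So we have one junction tree for each tree of the forest. The order is $\max_vQ_{L_v}=\max_vP_v$.

The table stored at $L_v$ is
$$\lambda_v=\alpha_v+\sum_{u\prec v}\alpha_{uv}+\sum_{z\text{ child of }v}\min_{x_z}\lambda_z .$$
Summing over $v$ and using (3) gives
$$\beta=\sum_{v\text{ root}}\min_{x_v}\lambda_v+\sum_v\Big(\lambda_v-\min_{x_v}\lambda_v\Big).$$
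The first sum is a constant, and every term of the second is nonnegative. Traceback chooses each $x_v$ to minimize $\lambda_v$ once its ancestors are fixed, which makes all these terms zero. It therefore returns an ML solution, even when there are ties. This proves (a).

### Step 3. Compare costs group by group

Now let every $t_v=t$. The $b$ vertices of a block have $b-1+g$ children in total, and
$$F(bt)+U=bF(t)+3t^2\binom b2+U\ \ge\ bF(t)+(b-1+g).$$
Also $P_{\ell(B)}\ge P_v$ for $v\in B$. So the right side of (4) supplies $F(t)P_v$ for every group $v$, and a further $P_v=R_z$ for each child $z$ of $v$. That is,
$$C\ \ge\ \sum_{v\text{ root}}\big(F(t)P_v-1\big)+\sum_{v\text{ not a root}}\big(F(t)P_v+R_v\big).\tag{5}$$

Fix $v$ and write $Q,R,P$ for $Q_v,R_v,P_v$. Let $w_v$ be the cost of the following work. The sum of the $w_v$ is the whole cost of the GDL decoder.

1. Tabulating $\alpha_v=\sum_{i\in v}s_i\big(\xi_i+\sum_{j\in v,\,j\ge i}\xi_{ij}s_j\big)$ costs $(t^2+3t-1)Q$. For each entry, the brackets take $t(t+1)$ operations and the outer sum takes $2t-1$.
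2. For each $u\prec v$, tabulating $\alpha_{uv}=\sum_{i\in v}s_i\big(\sum_{j\in u}\xi_{ij}s_j\big)$ costs $t(2t-1)Q_u$ for the inner sums and $(2t-1)QQ_u$ for the outer sums.
3. By (2), the edges of the path of $v$ cost $Q\sum_{u\prec v}P_u$. The edge leaving $L_v$, if there is one, costs $P$.
4. Choosing $x_v$ in the traceback costs $Q-1$.

If $v$ is a root, then $w_v=(t^2+3t)P-1<F(t)P-1$. Otherwise,
$$w_v+1=(t^2+3t)Q+(2t-1)(t+Q)\sum_{u\prec v}Q_u+Q\sum_{u\prec v}P_u+P.\tag{6}$$
A sum of numbers that are each at least 2 is at most their product, so $\sum_{u\prec v}Q_u\le R$. The numbers $P_u$ with $u\prec v$ start at 2 or more, at least double at each step, and end at $R$, so $\sum_{u\prec v}P_u\le2R-2$. Finally, $QR=P$ and $Q,R\le P/2$. Therefore
$$\begin{aligned}
w_v+1-R&\le(t^2+3t-2)Q+(2t^2-t-1)R+(2t+2)P\\
&\le\frac{3t^2+6t+1}{2}\,P\ \le\ F(t)P .
\end{aligned}$$

So every $w_v$ is at least one less than the corresponding term of (5). Summing over the $N$ groups proves (b). ∎

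## 4. Two by-products

Neither of these is needed for the theorem.

### Groups of unequal dimension

The abstract of [1] asserts the strict inequality for every STBC, but Theorem 3 and the CML counts there cover only groups of equal dimension. For arbitrary $t_v$, count the update directly, with one multiplication and one addition for each cross coefficient of two interfering groups. Then
$$U\ge2\sum t_ut_v,\tag{7}$$
where the sum is over interfering pairs $u\in B$, $v\in S\setminus B$. This rule gives the value $U=4t^2$ in the three-group count of [1].

**Proposition.** *With (7) in place of $U\ge g$, part (b) holds for arbitrary dimensions $t_v$.*

*Proof.* We have $F(t_B)=\sum_{v\in B}F(t_v)+3\sum_{\{u,v\}\subseteq B}t_ut_v$. So (4) and (7) give
$$C+r\ge\sum_vF(t_v)P_v+\sum_{u\prec v\text{ interfering}}2t_ut_vQ_u .$$
The last sum pays for the inner sums in item 2. These cost $t_v(2t_u-1)Q_u$ for an interfering pair, and are not needed for other pairs.

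Let $w'_v$ be the remaining cost at $v$, and put $t=t_v$. Roots are treated as before. For any other $v$, the estimates of Step 3 give
$$w'_v+1\le(t^2+3t-2)Q+(2t+2)P\le\frac{t^2+7t+2}{2}\,P\le F(t)P .$$
Summing over $v$ completes the proof. ∎

### The size of the saving

Let every $t_v=t$ and $Q_v=Q$. Fix the forest and let $Q\to\infty$. For a group at depth $d$, with roots at depth 1, Step 3 gives $w_v=\gamma_dQ^d+O(Q^{d-1})$, where
$$\gamma_1=t^2+3t,\qquad\gamma_2=2t+1,\qquad\gamma_d=2\quad(d\ge3).$$
Each $\gamma_d$ is less than $F(t)$. By (5), the leading coefficient of the GDL cost is thus strictly smaller than that of the CML cost, as in [1].

Suppose now that all $N\ge3$ groups interfere pairwise. The CML decoder of [1] costs $F(Nt)Q^N-1$. The GDL decoder of [1] costs asymptotically $\binom N2Q^N$, which is the source of its savings of about 3 times for $t=1$ and about 12 times for $t=2$. Our decoder costs asymptotically $2Q^N$, so those savings follow as well.

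For instance, Example 6 of [1] has $N=4$, $t=2$ and $Q=8$. There CML takes $507{,}903$ operations and the GDL decoder of [1] takes $26{,}718$. The decoder above takes $79+447+1647+9567=11{,}740$.

The code-specific results of [1], on Toeplitz and overlapped Alamouti codes and on hard-limiting for PAM alphabets, are separate from its Theorems 2 and 3 and are not reproved here.
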